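\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Deterministic Ratios for \\Online Metric Matching in Normed Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
In online metric matching, servers are placed at $m$ known sites, and
$n$ requests must be assigned to distinct servers as they arrive. We
prove that the optimal deterministic competitive ratio in every normed
space of dimension $D\geq2$ is $\Theta(m^{1-1/D})$. The implied
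constants are absolute: they do not depend on the dimension, the norm,
or the number of servers per site. In particular, the ratio in the
plane is $\Theta(\sqrt m)$. The best earlier upper bound in fixed
dimension was $O(m^{1-1/D}\log^2 n)$, going back to Nayyar and
Raghvendra~\cite{NR17}. Our result follows from a bound in terms of
packing ratios that holds in every metric space. This bound is optimal
up to a constant factor on each placement whose packing ratios decay
polynomially more slowly than those of the line. The algorithm is a
flow version of Robust Matching. The proof decomposes the offline
optimum once into pieces whose mass in any set is at most the diameter
of that set, and charges requests of all costs to these same pieces.
\end{abstract}

\section{Introduction}

An instance of online metric matching consists of a metric space
$(X,d)$, a set $S\subseteq X$ of $m\geq2$ \emph{sites}, and a number
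$b(s)\geq1$ of servers at each site $s$. This information is available
at the start. Requests $r_1,\ldots,r_n\in X$, where
$n\leq\sum_s b(s)$, are then revealed in order. The algorithm gives
each request a server of its own before seeing the next one, and pays
the distance between them. The case of general $b$ is also called the
online transportation problem.

We study deterministic algorithms and adversarial requests. Write
$\ALG$ for the total payment of the algorithm and $\OPT$ for the cost
of the cheapest assignment of the same requests. The algorithm is
$\alpha$-competitive if $\ALG\leq\alpha\,\OPT$ on every request
sequence. The worst case over all metrics occurs when the sites are
nearly equidistant, which requires a high dimension. We determine how
much a lower dimension helps.

\subsection{Previous Work}

With one server per site, the optimal deterministic ratio on general
metrics is $2m-1$, as shown by Kalyanasundaram and Pruhs~\cite{KP93}
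and by Khuller et al.~\cite{KMV94}. For arbitrary capacities, the
first $O(m)$ bound is due to Harada and Itoh~\cite{HI25}. The leading
constant is the subject of later work~\cite{AMPU,SDR26,Jeang}. Much
smaller ratios are possible in other models. Randomization gives
$O(\log^2 n)$ against an oblivious adversary when there are $n$
servers~\cite{BBGN14}. For i.i.d.\ requests, Fan and Kang~\cite{FK26}
obtained a constant ratio by analyzing the algorithm of Gupta et
al.~\cite{GGPW}.

Raghvendra~\cite{Rag16} introduced the deterministic Robust Matching
algorithm. On the line with $n$ servers, its ratio is
$O(\log n)$~\cite{Rag18}, while every algorithm has worst-case ratio
$\Omega(\sqrt{\log n})$~\cite{PS23}.

The work closest to ours is that of Nayyar and
Raghvendra~\cite{NR17}. Let $\mu$ be the largest ratio between the
length of a shortest tour and the diameter, over all subsets of at
least two sites. For $n$ servers, they proved that Robust Matching is
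$O(\mu\log^2 n)$-competitive and that every deterministic algorithm
has ratio $\Omega(\mu)$. In Euclidean space of fixed dimension
$D\geq2$, this places the optimal ratio between $\Omega(n^{1-1/D})$
and $O(n^{1-1/D}\log^2 n)$. Recently, Seth, Das, and
Raghvendra~\cite{SDR26} proved the bound $O(m^{1-1/D}\log^2 n)$ for a
generalization of Robust Matching with capacities. Thus a factor of
$\log^2 n$ has separated the upper and lower bounds in every fixed
dimension above one. With capacities, this factor is not bounded by
any function of $m$.

\subsection{Our Results}

We close this gap in all dimensions $D\geq2$ and for all norms.
Throughout the paper, let $k=\min\{m,n\}$.

\begin{theorem}\label{thm:normed}
There are an absolute constant $C$ and a deterministic polynomial-time
algorithm with the following guarantees. In every normed space of
dimension $D\geq2$,
\[
    \ALG\leq C\,k^{1-1/D}\,\OPT
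\]
for all placements, capacities, and request sequences. Conversely, for
every $m\geq2$, each such space contains $m$ sites on which every
deterministic algorithm has competitive ratio at least $m^{1-1/D}/4$.
\end{theorem}

Since $C$ is absolute, the theorem covers the whole range from
$\Theta(\sqrt m)$ in the plane to $\Theta(m)$ for $D\geq\log m$.
The algorithm uses only distances, and knows neither $D$ nor $n$.

The norm enters the analysis through a packing estimate alone. For a
set $A$ of at least two sites, let $\sep(A)$ be the smallest distance
between two of its points. Define the \emph{packing ratios} of $S$ by
$e_1=1$ and
\[
    e_j=\max_{A\subseteq S,\ |A|=j}\frac{\sep(A)}{\diam(A)}
    \qquad(2\leq j\leq m),
\]
and put
\[
    \Psi_k=\sum_{j=1}^{k}e_j\Bigl(9+\log_2\frac{k}{j}\Bigr).
\]
Theorem~\ref{thm:normed} is derived from the following statement.

\begin{theorem}\label{thm:packing}
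In every metric space, the same algorithm satisfies
$\ALG\leq3073\,\Psi_k\,\OPT$. For every placement and all capacities,
every deterministic algorithm has competitive ratio at least
$\max_j\,(j-1)e_j$.
\end{theorem}

The lower bound is the standard adversary of~\cite{KP93,KMV94,NR17},
which we include for completeness. The upper bound is the new part.
It has three further consequences. Recall that a metric has doubling
dimension at most $D$ if every ball is covered by at most $2^D$ balls
of half the radius.

\begin{corollary}\label{cor:other}
The algorithm has the following guarantees.
\begin{enumerate}
\item If $S$ has doubling dimension at most $D>1$, its ratio is
$O\bigl(k^{1-1/D}/(1-1/D)^2\bigr)$.
\item If $e_j\leq K(m/j)^{1-\gamma}e_m$ for all $j$, where
$0<\gamma\leq1$, its ratio is within a factor $O(K/\gamma^2)$ of the
best deterministic ratio for that placement.
\item On every placement, its ratio is $O(\mu\log^2(2m/\mu))$.
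\end{enumerate}
\end{corollary}

The last bound is independent of the capacities and is never larger
than $O(m)$. Our results have two limitations. On the line,
Theorem~\ref{thm:packing} gives only $O(\log^2 m)$, which for unit
capacities is weaker than the bound of~\cite{Rag18}. Also, we make no
progress on the gap between $\Omega(\log n)$ and $O(\log^2 n)$ for
randomized algorithms on general metrics.

\subsection{Technical Overview}

The algorithm gives each request a nonnegative price, and its cost is
at most twice the sum of the prices. Two scales appear when a price is
charged to the optimal matching: the size $x$ of the price, and the
distance $\lambda$ at which the charged edges lie. Bounding each pair
$(x,\lambda)$ separately and adding the results loses two logarithmic
factors. We instead split the optimal matching into pieces in advance.
For a single piece, the two sums become geometric whenever the
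dimension exceeds one.

\paragraph{From prices to walks.}
We cluster the requests of price about $x$ around well-separated
centers, in the spirit of~\cite{NR17}. For each cluster, we compare the
auxiliary flow of the algorithm with the optimal matching. This yields
one walk per request, and the walks of a cluster share no optimal edge.
Suppose a walk reaches distance about $\lambda$ from its center. We
find a Lipschitz function that drops by $\Omega(\lambda)$ along part of
the walk and can drop only on optimal edges. Recording where each
level of this function is crossed gives a weighting of those edges.
It has total mass $\Omega(\lambda)$, and its mass inside any set is at
most the diameter of that set. We call such weightings \emph{regular}.
They are discrete analogues of Frostman measures of dimension
one~\cite{Mattila}.

\paragraph{One decomposition for all scales.}
We repeatedly remove a regular weighting of largest mass from the
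vector of optimal edge lengths. The masses of the removed pieces add
up to at most $\OPT$. The greedy rule ensures that a regular weighting
of mass $\Omega(\lambda)$ overlaps substantially with the pieces of
mass $\Omega(\lambda)$. A walk at distance scale $\lambda$ can therefore
be charged to pieces that are at least as large as the walk, up to a
constant factor.

\paragraph{Summing the charges.}
Consider a piece of mass $\Lambda$ in dimension $D$. Each of its edges
is near at most $O(\lambda/x)^D$ centers. On the other hand, there are
at most $k$ centers, and regularity allows each to see only
$O(\lambda)$ of the piece. The charge at $(x,\lambda)$ is thus of order
at most
\[
    \min\Bigl\{kx,\ \frac{x}{\lambda}\,\Lambda\,
        \bigl(O(\lambda/x)\bigr)^{D}\Bigr\}.
\]
Summing over dyadic $x$ gives $O(k^{1-1/D}\Lambda^{1/D}\lambda^{1-1/D})$.
Only $\lambda=O(\Lambda)$ occurs, so the sum over $\lambda$ is
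$O(k^{1-1/D}\Lambda)$.

\paragraph{Roadmap.}
Section~\ref{sec:upper} describes the algorithm and carries out these
three steps, proving the upper bound in Theorem~\ref{thm:packing}.
Section~\ref{sec:geometry} gives the lower bound and then deduces
Theorem~\ref{thm:normed} and Corollary~\ref{cor:other}.

\section{A packing bound for Robust Matching}\label{sec:upper}

Until the end of Subsection~\ref{sec:ratio}, every request is located
at a site. We write $B(p,\lambda)$ for the set of sites at distance at
most $\lambda$ from $p$. A \emph{dyadic} number is a number $2^i$ with
$i\in\mathbb Z$.

\subsection{The algorithm and its prices}\label{sec:algorithm}

The algorithm is Robust Matching~\cite{Rag16} with parameter two,
written in terms of flows between sites. Let $\rho_t(v)$ be the number
of requests at $v$ among the first $t$, and let $z_t(v)$ be the number
of these $t$ requests that are assigned to $v$. A site $v$ is
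\emph{available} at step $t$ if $z_{t-1}(v)<b(v)$. We keep a multiset
$H_t$ of directed arcs between distinct sites, starting with
$H_0=\emptyset$.

At step $t$, form a directed graph $G_t$ on $S$. It has a
\emph{forward} arc $(u,v)$ of length $2d(u,v)$ for all distinct $u,v$.
For each arc $(u,v)$ of $H_{t-1}$, it also has a \emph{backward} arc
$(v,u)$ of length $-d(u,v)$. Take a shortest simple path in $G_t$ from
$r_t$ to an available site, allowing the path with no arcs. Assign
$r_t$ to the end of this path. To obtain $H_t$ from $H_{t-1}$, insert
the forward arcs of the path and delete the arcs that it traverses
backward. By induction,
\begin{equation}\label{eq:conservation}
    \deg^{\mathrm{out}}_{H_t}(v)-\deg^{\mathrm{in}}_{H_t}(v)
    =\rho_t(v)-z_t(v)\qquad(v\in S).
\end{equation}
Let $h_t(v)$ be the distance in $G_t$ from $v$ to the set of available
sites. The \emph{price} of request $t$ is $a_t=h_t(r_t)$. The next
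lemma is the usual dual invariant and cost estimate for Robust
Matching~\cite{Rag16}, in the form that we need.

\begin{lemma}\label{lem:prices}
The graph $G_t$ has no negative cycle, and the function $h=h_t$ has
the following properties.
\begin{enumerate}
\item[(i)] $h\geq0$, and $h$ vanishes at the sites available at step $t$.
\item[(ii)] $|h(u)-h(v)|\leq2d(u,v)$ for all $u,v\in S$.
\item[(iii)] $h(u)-h(v)\geq d(u,v)$ for every arc $(u,v)$ of $H_{t-1}$.
\end{enumerate}
Moreover, $\ALG\leq2\sum_{t=1}^n a_t$.
\end{lemma}

\begin{proof}
Suppose some function $g$ satisfies (i)--(iii) at step $t$. For $t=1$,
we can take $g=0$. Properties (ii) and (iii) say exactly that every arc
$(u,v)$ of $G_t$ has length at least $g(u)-g(v)$. Hence cycles have
nonnegative length, and a path from $v$ to an available site has length
at least $g(v)\geq0$. This proves (i) for $h_t$. Shortest-path
distances also satisfy $h_t(u)\leq w+h_t(v)$ on every arc $(u,v)$ of
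length $w$, which gives (ii) and (iii).

Each inserted arc $(u,v)$ lies on a shortest path, so
$h_t(u)-h_t(v)=2d(u,v)$. The set of available sites can only shrink.
Therefore $g=h_t$ satisfies (i)--(iii) at step $t+1$, and the induction
continues.

Let $F_t$ and $F'_t$ be the total $d$-lengths of the forward and
backward arcs of the chosen path. Then $a_t=2F_t-F'_t$. By the triangle
inequality, request $t$ costs at most
\[
    F_t+F'_t=2a_t-3(F_t-F'_t).
\]
The sum of $F_t-F'_t$ over all steps is the total $d$-length of $H_n$,
which is nonnegative.
\end{proof}

As there are no negative cycles, each step is a single shortest-path
computation on $m$ vertices, with parallel arcs stored by their
multiplicities.

\subsection{Grouping requests of similar price}\label{sec:groups}

Fix an optimal assignment $\sigma$. For $i\in[n]=\{1,\ldots,n\}$, the
\emph{optimal edge} $i$ goes from $r_i$ to the site $\sigma(i)$ and has
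length $\ell_i=d(r_i,\sigma(i))$. For a vector
$\theta\in\mathbb R_{\geq0}^n$ and a set $A\subseteq S$, write
\[
    |\theta|=\sum_{i=1}^n\theta_i,
    \qquad
    \theta(A)=\sum_{i:\ r_i\in A,\ \sigma(i)\in A}\theta_i.
\]
We call $|\theta|$ the \emph{mass} of $\theta$. The vector is
\emph{regular} if
\begin{equation}\label{eq:regular}
    \theta(A)\leq\diam(A)\qquad\text{for every nonempty }A\subseteq S.
\end{equation}
Taking $A=\{r_i,\sigma(i)\}$ shows that a regular vector satisfies
$\theta\leq\ell$ coordinatewise. A nonnegative vector that lies below a
regular vector is regular as well.

For dyadic $x$, let $T_x=\{t:2x\leq a_t<4x\}$. These sets partition the
requests of positive price, so
\begin{equation}\label{eq:classes}
    \sum_{t=1}^n a_t\leq4\sum_x x\,|T_x|.
\end{equation}
Scan $T_x$ in arrival order. If $r_t$ is within distance $x/2$ of the
center of an existing group, put $t$ in one such group. Otherwise, open
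a new group containing $t$, with center $r_t$. Let $P_x$ be the set of
centers. Distinct centers are more than $x/2$ apart. Each is a site at
which a request arrived, so $|P_x|\leq k$.

\begin{lemma}\label{lem:walks}
Let $I\subseteq T_x$ be a group with center $p$. For each $i\in I$,
there are a dyadic number $\lambda_i\geq x$ and a regular vector
$\eta^i$ with the following properties.
\begin{enumerate}
\item The mass of $\eta^i$ is at least $\lambda_i/12$.
\item Every optimal edge in $\supp\eta^i$ has both ends in
$B(p,\lambda_i)$.
\item The supports of the vectors $\eta^i$, $i\in I$, are pairwise
disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ be the first index in $I$ and write $h=h_t$. Then $p=r_t$ and
$h(p)=a_t\geq2x$. In this proof, availability refers to step $t$.

\emph{Disjoint walks.}
Consider the directed multigraph on $S$ formed by the optimal edges
with indices in $\{1,\ldots,t-1\}\cup I$ and the reversals of all arcs
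of $H_{t-1}$. For a site $v$, let $I(v)$ count the indices $i\in I$
with $r_i=v$. Let $z^*(v)\leq b(v)$ count the included optimal edges
that end at $v$. By~\eqref{eq:conservation}, the outdegree of $v$ minus
its indegree is
\[
    \bigl(\rho_{t-1}(v)+I(v)-z^*(v)\bigr)
    -\bigl(\rho_{t-1}(v)-z_{t-1}(v)\bigr)
    =I(v)+z_{t-1}(v)-z^*(v).
\]
This is at least $I(v)$ whenever $v$ is unavailable.

For each $i\in I$ in turn, start at $r_i$ and follow arcs that have not
been used before, stopping at the first available site. Over all walks,
an unavailable site $v$ is visited at most $I(v)$ plus its indegree
many times. An unused outgoing arc is thus present at every visit. We
obtain arc-disjoint walks, one from each $r_i$ to an available site.

\emph{A decreasing Lipschitz function.}
Fix $i\in I$. Let $w$ be the last vertex of its walk, let $y$ be a
vertex of the walk farthest from $p$, and put $R=d(p,y)$. By
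Lemma~\ref{lem:prices}, we have $2x\leq h(p)-h(w)\leq2d(p,w)$, so
$R\geq x$. Let $\lambda_i$ be the smallest dyadic number that is at
least $R$. Then $\lambda_i\geq x$ and $R>\lambda_i/2$.

Define $\varphi(v)=h(v)-d(p,v)$. Both $h/3$ and $\varphi/3$ are
$1$-Lipschitz. Along a reversed arc of $H_{t-1}$, the function $h$
increases by at least the distance traveled. Hence neither $h$ nor
$\varphi$ decreases along such an arc. Since $d(p,r_i)\leq x/2$,
\[
    \varphi(r_i)\geq h(p)-3d(p,r_i)\geq0.
\]
If $h(y)\geq R/2$, set $\psi=h/3$ and consider the part of the walk
from $y$ to $w$. Otherwise $\varphi(y)<-R/2$, and we set
$\psi=\varphi/3$ and consider the part from $r_i$ to $y$. In either
case, $\psi$ has a value $\alpha$ at the start of the chosen part and a
value $\beta$ at its end, with $\alpha-\beta\geq R/6$.

\emph{The regular vector.}
For every level $c\in(\beta,\alpha)$, the chosen part contains an arc
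$(u,v)$ with $\psi(u)>c\geq\psi(v)$. Assign $c$ to the first such arc.
Because $\psi$ decreases along this arc, it is an optimal edge. Let
$\eta^i_j$ be the Lebesgue measure of the set of levels assigned to
optimal edge $j$. Then
$|\eta^i|=\alpha-\beta\geq\lambda_i/12$.

Every level assigned to an edge with both ends in a set $A$ lies
between $\min_A\psi$ and $\max_A\psi$. This interval has length at most
$\diam(A)$, and each level is assigned once. Thus $\eta^i$ is regular.
Its support lies on the walk of $i$, which stays in $B(p,\lambda_i)$
and shares no arc with the other walks.
\end{proof}

\subsection{Decomposing the optimal matching}\label{sec:decomposition}

Set $\ell^0=\ell$. For $q=1,2,\ldots$, let $\theta^q$ have maximum mass
among the regular vectors $\theta\leq\ell^{q-1}$, and set
$\ell^q=\ell^{q-1}-\theta^q$. The maximum exists by compactness. The
masses $\Lambda_q=|\theta^q|$ are nonincreasing, and
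\begin{equation}\label{eq:masses}
    \sum_q\Lambda_q\leq|\ell|=\OPT.
\end{equation}
The decomposition depends only on the optimal assignment. In
particular, it is the same for all groups and all values of $x$.

\begin{lemma}\label{lem:cover}
If $\eta$ is regular and $|\eta|\geq2\tau>0$, then
\[
    \sum_{q:\ \Lambda_q\geq\tau}\ \sum_{j\in\supp\eta}\theta^q_j\geq\tau.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:masses}, there is an integer $Q\geq0$ such that
$\Lambda_q\geq\tau$ exactly when $q\leq Q$. The coordinatewise minimum
of $\eta$ and $\ell^Q$ is regular and lies below $\ell^Q$. Its mass is
therefore at most $\Lambda_{Q+1}<\tau$. Since $\eta\leq\ell$, every
coordinate satisfies
\[
    \eta_j-\min\{\eta_j,\ell^Q_j\}\leq\ell_j-\ell^Q_j
    =\sum_{q\leq Q}\theta^q_j.
\]
Summing over $j\in\supp\eta$ gives the claim.
\end{proof}

For a vector $\theta$, define its \emph{charge} by
\[
    \Gamma(\theta)=\sum_{\lambda\leq24|\theta|}\ \sum_{x\leq\lambda}
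    \frac{x}{\lambda}\sum_{p\in P_x}\theta\bigl(B(p,\lambda)\bigr),
\]
where $x$ and $\lambda$ are dyadic. Note that $\Gamma(0)=0$.

\begin{proposition}\label{prop:charge}
We have $\sum_{t=1}^n a_t\leq96\sum_q\Gamma(\theta^q)$.
\end{proposition}

\begin{proof}
For $p\in P_x$, let $n(x,p,\lambda)$ be the number of indices $i$ in
the group of $p$ for which Lemma~\ref{lem:walks} gives
$\lambda_i=\lambda$. This number is zero for $\lambda<x$. Apply
Lemma~\ref{lem:cover} with $\tau=\lambda/24$ to each of the
corresponding vectors $\eta^i$. Their supports are disjoint and consist
of edges inside $B(p,\lambda)$. Adding the inequalities yields
\[
    n(x,p,\lambda)\,\frac{\lambda}{24}
    \leq\sum_{q:\ 24\Lambda_q\geq\lambda}
        \theta^q\bigl(B(p,\lambda)\bigr).
\]
Now substitute $|T_x|=\sum_{p\in P_x}\sum_{\lambda\geq x}n(x,p,\lambda)$
in~\eqref{eq:classes} and exchange the order of summation.
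\end{proof}

\subsection{The competitive ratio}\label{sec:ratio}

It remains to bound the charge of one piece. The packing ratios are
used only here.

\begin{lemma}\label{lem:piece}
Every regular vector $\theta$ satisfies
$\Gamma(\theta)\leq8\,\Psi_k\,|\theta|$.
\end{lemma}

\begin{proof}
Write $\Lambda=|\theta|$ and assume $\Lambda>0$. Fix a dyadic
$\lambda\leq24\Lambda$, and put
\[
    J_\lambda=\frac{2\lambda k}{\Lambda},
    \qquad
    N_x=\max_{v\in S}|P_x\cap B(v,\lambda)|\leq k.
\]
We bound the innermost sum of $\Gamma(\theta)$ in two ways. By
\eqref{eq:regular}, each of its at most $k$ terms is at most
$2\lambda$. Also, optimal edge $i$ is counted only for centers within
distance $\lambda$ of $r_i$, and there are at most $N_x$ of them.
Hence
\begin{equation}\label{eq:twoways}
    \sum_{p\in P_x}\theta\bigl(B(p,\lambda)\bigr)
    \leq\Lambda\min\{J_\lambda,N_x\}
    \leq\Lambda\sum_{j=1}^{N_x}\min\{1,J_\lambda/j\}.
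\end{equation}
The second inequality is trivial if $N_x=0$. Otherwise, it holds
because each of the $N_x$ summands is at least
$\min\{1,J_\lambda/N_x\}$.

Suppose $x\leq\lambda$ and $N_x\geq j$. If $j\geq2$, there are $j$
sites with separation greater than $x/2$ and diameter at most
$2\lambda$, so $x/\lambda\leq4e_j$. The same inequality holds for $j=1$,
since $e_1=1$. The sum of $x/\lambda$ over all dyadic $x\leq\lambda$
with $N_x\geq j$ is therefore at most $8e_j$. Together
with~\eqref{eq:twoways}, this gives
\[
    \sum_{x\leq\lambda}\frac{x}{\lambda}
    \sum_{p\in P_x}\theta\bigl(B(p,\lambda)\bigr)
    \leq8\Lambda\sum_{j=1}^k e_j\min\{1,J_\lambda/j\}.
\]

Finally, we sum over $\lambda$. The values $J_\lambda$ form a geometric
sequence with ratio two and are at most $48k$. For fixed $j\leq k$, at
most $1+\log_2(48k/j)$ of them are at least $j$. The other values add
up to less than $2j$. Thus
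\[
    \sum_{\lambda\leq24\Lambda}\min\{1,J_\lambda/j\}
    \leq3+\log_2\frac{48k}{j}\leq9+\log_2\frac{k}{j},
\]
and the lemma follows from the definition of $\Psi_k$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:packing}]
When all requests are at sites, Lemma~\ref{lem:prices},
Proposition~\ref{prop:charge}, Lemma~\ref{lem:piece},
and~\eqref{eq:masses} give
\[
    \ALG\leq2\sum_t a_t
    \leq192\sum_q\Gamma(\theta^q)
    \leq1536\,\Psi_k\sum_q\Lambda_q
    \leq1536\,\Psi_k\,\OPT.
\]

For general requests, we use the reduction of Meyerson et
al.~\cite{MNP06}. Move each request to a nearest site, available or
not, and serve it as the algorithm serves the moved request. The total
distance of these moves is at most $\OPT$, because every assignment
sends each request to some site. The moved instance consequently has
optimum at most $2\,\OPT$. Accounting for the moves once more, we get
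\[
    \ALG\leq\OPT+1536\,\Psi_k\cdot2\,\OPT\leq3073\,\Psi_k\,\OPT.
    \qedhere
\]
\end{proof}

\section{Normed spaces and other metrics}\label{sec:geometry}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:packing}]
Fix $2\leq j\leq m$ and a set $A$ of $j$ sites attaining $e_j$. Choose
$s_1\in A$. First send $b(s)$ requests at each site
$s\in(S\setminus A)\cup\{s_1\}$, and $b(s)-1$ requests at each other
site. The optimum is zero so far, so an algorithm with finite ratio
serves every request at its own site. One server then remains at each
site of $A\setminus\{s_1\}$.

For $i=1,\ldots,j-1$, send a request at $s_i$, and let $s_{i+1}$ be the
site to which the algorithm assigns it. The sites $s_1,\ldots,s_j$ are
distinct elements of $A$, so $\ALG\geq(j-1)\sep(A)$. Offline, we can
assign the extra request at $s_1$ to $s_j$ and all other requests to
their own sites. Hence $\OPT\leq\diam(A)$, and the ratio is at least
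$(j-1)e_j$.
\end{proof}

We will use the following estimate, valid for $0<\gamma\leq1$ and every
positive integer $u$:
\begin{equation}\label{eq:power}
    \sum_{j=1}^u j^{\gamma-1}\Bigl(9+\log_2\frac{u}{j}\Bigr)
    \leq\int_0^u y^{\gamma-1}\Bigl(9+\log_2\frac{u}{y}\Bigr)dy
    =u^\gamma\Bigl(\frac{9}{\gamma}+\frac{1}{\gamma^2\ln2}\Bigr)
    \leq\frac{11\,u^\gamma}{\gamma^2}.
\end{equation}
The first step holds because the integrand is decreasing.

\begin{proof}[Proof of Theorem~\ref{thm:normed}]
Let $A$ be a set of $j\geq2$ points in a normed space of dimension $D$,
with separation $\delta$ and diameter $\Delta$. The open balls of
radius $\delta/2$ around its points are disjoint, and all lie in one
ball of radius $\Delta+\delta/2$. Comparing volumes gives
$j\leq(1+2\Delta/\delta)^D\leq(3\Delta/\delta)^D$. Thus
$e_j\leq3j^{-1/D}$, an inequality that also holds for $j=1$. Apply
\eqref{eq:power} with $\gamma=1-1/D\geq1/2$ to obtain
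\[
    \Psi_k\leq132\,k^{1-1/D}.
\]
The upper bound follows from Theorem~\ref{thm:packing}, with
$C=3073\cdot132$.

For the lower bound, put $\delta=m^{-1/D}$ and take a maximal subset of
the unit ball with pairwise distances at least $\delta$. The balls of
radius $\delta$ around its points cover the unit ball, so it has at
least $\delta^{-D}=m$ points. Use any $m$ of them as the sites. Their
diameter is at most two, so $e_m\geq m^{-1/D}/2$. By
Theorem~\ref{thm:packing}, every deterministic algorithm has ratio at
least $(m-1)m^{-1/D}/2\geq m^{1-1/D}/4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
For the first claim, consider $j\geq2$ sites with separation $\delta$
and diameter $\Delta$. Let $i$ be the least integer with
$2^i>2\Delta/\delta$. These sites are covered by at most $2^{Di}$ balls
of radius $\Delta/2^i<\delta/2$, and each ball contains at most one of
them. Hence $j\leq(4\Delta/\delta)^D$ and $e_j\leq4j^{-1/D}$. Now
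use~\eqref{eq:power} with $\gamma=1-1/D$.

Under the hypothesis of the second claim, \eqref{eq:power} gives
$\Psi_k\leq\Psi_m\leq11K\,me_m/\gamma^2$. The lower bound in
Theorem~\ref{thm:packing} is at least $(m-1)e_m\geq me_m/2$.

For the third claim, note that $2\leq\mu\leq m$. A tour through a set
$A$ of $j\geq2$ sites has length at least $j\sep(A)$, so
$e_j\leq\min\{1,\mu/j\}$ for all $j$. Split the sum $\Psi_m$ at
$u=\lfloor\mu\rfloor$ and use~\eqref{eq:power} with $\gamma=1$ on the
first part. This gives
\[
    \Psi_m\leq u\Bigl(11+\log_2\frac{m}{u}\Bigr)
    +\mu\ln\frac{m}{u}\,\Bigl(9+\log_2\frac{m}{u}\Bigr)
    =O\Bigl(\mu\log^2\frac{2m}{\mu}\Bigr).
    \qedhere
\]
\end{proof}

\section*{AI methodologies}
An AI model produced the proofs and the text of this paper.

\end{document}
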